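\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\def\D{\Delta}
\def\la{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Frobenius models of string topology in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over the rationals, the string topology of a simply connected closed manifold is computed by the Hochschild complex of a differential graded Frobenius algebra. We prove the same in odd characteristic $p$ for all manifolds of dimension at most $2p$. The bound is optimal: in dimension $2p+1$ such a model exists exactly when the first Wu class vanishes. For every prime $p$ we construct a manifold whose mod $p$ cochain algebra is not quasi-isomorphic to any Frobenius algebra. On the other hand, the product of any simply connected closed manifold with $S^3$ has a Frobenius model over every field.
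\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the range of coefficients for which the string topology of Chas and Sullivan \cite{CS} can be computed from a strict Frobenius algebra. We have two aims. The first is to carry the rational models of Chen \cite{Chen} and F\'elix-Thomas \cite{FT} to positive characteristic. The second is to identify what obstructs them there.

Throughout, $k$ is a field, and $M$ is a simply connected, closed, oriented smooth manifold of dimension $n\ge2$. The free loop space is $LM$, and the loop homology is $\HH_*(LM)=H_{*+n}(LM;k)$.

The algebraic input is a differential graded (DG) algebra $F$ with a {\bf trace}, that is, a linear form $\tau:F^n\to k$ with
\begin{equation}\label{trace}
\tau(da)=0,\qquad \tau(ab)=(-1)^{|a||b|}\tau(ba).
\end{equation}
If $F$ is finite dimensional and the pairing $\tau(ab)$ is perfect, then $F$ is a {\bf DG Frobenius algebra}. Its Hochschild cohomology $HH^*(F;F)$ is then a Batalin-Vilkovisky algebra, and its cyclic theory carries a gravity algebra. When $F$ is quasi-isomorphic to $C^*(M;k)$, the trace and the isomorphism of Jones \cite{Jones} give a linear bijection
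$$HH^*(F;F)\la\HH_*(LM).$$
We call $F$ a {\bf Frobenius model} of $M$ if this is an isomorphism of Batalin-Vilkovisky algebras. Such a model also computes the loop bracket and the gravity algebra on $H^{S^1}_*(LM)$.

The main theorems of \cite{Chen} make these identifications over $\mathbb Q$, with Whitney forms in the role of $F$ and a pairing that is perfect on cohomology. By \cite{FT} and Lambrechts-Stanley \cite{LS}, a Frobenius model always exists in characteristic zero. Our main result is the following.

\begin{theorem}[Frobenius models in odd characteristic, cf. Theorem \ref{existence}]\label{thm1}
Let $k$ have odd characteristic $p$. If $n\le 2p$, then $M$ has a Frobenius model over $k$. If $n=2p+1$, then $M$ has one if and only if the Steenrod power $P^1:H^3(M;\F_p)\to H^n(M;\F_p)$ is zero.
\end{theorem}

The last condition says that the Wu class in $H^{2p-2}(M;\F_p)$ vanishes. For example, a simply connected $7$-manifold has a Frobenius model over $\F_3$ exactly when its first Pontrjagin class is divisible by $3$. The bound $2p$ cannot be raised even if one accepts an arbitrary isomorphism of Batalin-Vilkovisky algebras:

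\begin{theorem}[Optimality of the bound, cf. Theorem \ref{sharp}]\label{thm2}
Let $k$ have characteristic $p>0$. For $p$ odd there is an $S^3$-bundle $M$ over $\CP^{p-1}$, of dimension $2p+1$, with the following property: for no DG Frobenius algebra $F$ quasi-isomorphic to $C^*(M;k)$ are the Batalin-Vilkovisky algebras $HH^*(F;F)$ and $\HH_*(LM)$ isomorphic. For $p=2$ the sphere $S^2$ has this property.
\end{theorem}

In these examples Frobenius algebras exist but give the wrong answer. In higher dimensions there may be none, so the theorem of Lambrechts and Stanley fails in every positive characteristic, even with commutativity dropped:

\begin{theorem}[Manifolds without a Frobenius algebra, cf. Theorem \ref{none}]\label{thm3}
For every prime $p$ there is a simply connected closed manifold $M$ of dimension $4p^2+1$ such that $C^*(M;k)$ is not quasi-isomorphic to a DG Frobenius algebra for any field $k$ of characteristic $p$.
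\end{theorem}

Theorems \ref{thm2} and \ref{thm3} also rule out traces that are perfect only on cohomology, and hence the Frobenius-like algebras of \cite{Chen}. All the obstructions disappear after one stabilization:

\begin{theorem}[Stable Frobenius models, cf. Theorem \ref{stable}]
For every $M$ and every field $k$, the manifold $M\times S^3$ has a Frobenius model over $k$.
\end{theorem}

The four theorems come from one criterion. The constant loops give a linear form on the Hochschild homology of $C^*(M;k)$, and a Frobenius model exists exactly when this form is induced by a trace. The obstruction comes from the homology of cyclic groups acting on $p$-th powers of words in a minimal model, and it is evaluated by Steenrod operations.

Several earlier results concern strict models outside characteristic zero. Menichi \cite{MenS} showed that the Frobenius algebra $H^*(S^2;\F_2)$ gives the wrong Batalin-Vilkovisky algebra, and Poirier-Tradler \cite{PT} corrected it by a higher homotopy. Theorem \ref{thm2} extends Menichi's example to all models and all primes. Hepworth \cite{Hep} compared the two sides integrally for complex projective spaces. Mukilraj \cite{Muk} recently found an abstract isomorphism for simply connected compact Lie groups with exterior homology. A top Steenrod square plays a similar obstructing role for classifying spaces in Kuribayashi-Menichi \cite{KM}.

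If duality is required only up to coherent homotopy, there is no restriction on the field; see Cohen-Jones \cite{CJ}, Menichi \cite{MenBV}, Malm \cite{Malm}, Holstein-Rivera \cite{HR} and Rivera-Takeda \cite{RT}. The question here is when such a duality can be made strict. The general strictification theorem of Kontsevich-Soibelman \cite{KS} needs characteristic zero. Our method borrows the filtration argument of Goodwillie \cite{Good}, and the role of $p$-th tensor powers in cyclic homology from Kaledin \cite{Kal}. Proposition \ref{product} was conjectured in \cite{MenBV}. It is a close relative of Malm's theorem and may be known to experts; we include a proof because we need this exact form.

The results have three limitations. Our models are associative, and unlike the rational ones they are not claimed to be commutative; none of the operations above requires this. We treat only simply connected manifolds. Finally, although there are manifolds without a Frobenius model in every dimension $n>4p^2$ (Proposition \ref{dimensions}), we do not decide every individual dimension between $2p+2$ and $4p^2$.

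Section 2 shows how to pass from a trace to a Frobenius algebra. Section 3 identifies the loop product and proves the criterion, and Section 4 relates the criterion to Steenrod operations. Section 5 proves the existence theorems, using a computation given in the Appendix. Sections 6 and 7 contain the counterexamples.

\section{The Cochain Algebra of a Manifold}

DG algebras are unital and cohomologically graded. For a DG algebra $F$ put $F_\natural=F/[F,F]$, where commutators are graded. Thus a trace of degree $n$, as in (\ref{trace}), is a linear form on $F_\natural^n$ that kills coboundaries.

\begin{definition}[Duality trace]
A trace $\tau$ on $F$ is a duality trace if $H(F)$ is finite dimensional and $\tau(ab)$ is a perfect pairing on $H(F)$.
\end{definition}

The trace of a DG Frobenius algebra is a duality trace. So is the linear form $\iota(1)$ associated with the embedding $\iota$ of forms into currents in \cite{Chen}.

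We write $HH(F)$ and $HC(F)$ for Hochschild and cyclic homology, and $HH(F)^j$ and $HC(F)^j$ for their parts of cohomological degree $j$. Connes' operator $B$ lowers this degree by one. Projection onto the chains of length zero gives maps
\begin{equation}\label{projection}
HH(F)\la HC(F)\la H(F_\natural),
\end{equation}
so a trace induces a linear form on $HH(F)^n$, which we also denote by $\tau$.

The algebra $HH^*(F;F)=\Ext_{F^e}(F,F)$ acts on $HH(F)=H(F\otimes^L_{F^e}F)$ through the first factor. A linear form $\lambda$ on $HH(F)^n$ therefore defines
$$\Phi_\lambda:HH^*(F;F)\la HH(F)^\vee,\qquad f\longmapsto\lambda\circ(f\otimes1).$$
We use two facts from Tradler \cite{Tr} and Menichi \cite[\S\S3--5]{MenBV}. If $\lambda$ induces a perfect pairing on $H(F)$, then $\Phi_\lambda$ is bijective. If $\tau$ is a duality trace, then the cup product and $\D_\tau=\Phi_\tau^{-1}B^\vee\Phi_\tau$ make $HH^*(F;F)$ a Batalin-Vilkovisky algebra.

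The next lemma is an associative version of \cite{LS}, valid in all characteristics. Its first step adapts their method of adding acyclic generators.

\begin{lemma}[From traces to Frobenius algebras]\label{strict}
Let $A$ be a nonnegatively graded DG algebra of finite type with $A^0=k$ and $A^1=0$, and let $\tau$ be a duality trace of degree $n\ge2$. Then there is a trace-preserving quasi-isomorphism from $A$ to a DG Frobenius algebra.
\end{lemma}

\begin{proof}
Let $Q^i$ be the quotient of $A^i$ by its cocycles. Put $j=\lfloor(n-1)/2\rfloor$ and $j'=n-1-j$. We first enlarge $A$ so that the pairing
\begin{equation}\label{middle}
Q^j\times Q^{j'}\la k,\qquad(a,b)\longmapsto\tau(da\cdot b)
\end{equation}
becomes perfect.

Let $R\subset Q^j$ and $R'\subset Q^{j'}$ be its radicals. Choosing complements, regard $R^\vee$ and $R'^\vee$ as spaces of linear forms on $Q^j$ and $Q^{j'}$. Let $U$ be the sum of $R^\vee$, placed in degree $j'$, and $R'^\vee$, placed in degree $j$. If $n$ is odd, then $j=j'$ and $R=R'$, and we take only one copy. If $n=2$, then $U=0$. Form the square-zero extension of $A$ by the acyclic bimodule
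$$I=A\otimes(U\oplus dU)\otimes A.$$
Since $I/[A,I]\cong(U\oplus dU)\otimes A$, an extension of the trace can be prescribed freely on $U\otimes A$. We choose one with $\tau(u\cdot da)=u(a)$, which is possible because $d$ embeds $Q^i$ in $A^{i+1}$. As $A^1=0$, the effect on $Q^i$ for $i=j,j'$ is to add $U^i$. The new summands pair perfectly with the old radicals and trivially with each other. So (\ref{middle}) is now perfect. We keep the name $A$ for the enlarged algebra.

Let $A^*$ be the part of the dual bimodule $A^\vee[-n]$ in degrees greater than $n/2$. It is a DG sub-bimodule. The square-zero extension $E=A\oplus A^*$ has the trace $(a,\varphi)\mapsto\tau(a)+\varphi(1)$. The radical of the associated pairing is a DG ideal, and the quotient $F$ by this ideal is a DG Frobenius algebra. The map $A\to F$ preserves traces, so it is injective on cohomology. It is onto in degrees $i\le n/2$. It is bijective in degrees $i<n/2$, because there $A^i$ pairs perfectly with $(A^*)^{n-i}$.

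A cocycle of $F$ of degree $i\le n/2$ is thus the image of some $a\in A^i$ with $da$ in the radical. If $i+1<n/2$, then $da=0$. Otherwise $i$ is $j$ or $j'$, and $da=0$ because (\ref{middle}) is perfect. Hence $H^i(A)\cong H^i(F)$ for $i\le n/2$. Both cohomologies are self-dual, so this holds for all $i$.
\end{proof}

From now on $C=C^*(M;k)$, and $A=(T(V),d)$ is its {\bf minimal model} as an associative algebra \cite{HL}. Here $V$ is of finite type and lies in degrees at least $2$, and $dV$ consists of words of length at least $2$. In particular $V^2=H^2(M;k)$. Since $A$ is cofibrant, any chain of quasi-isomorphisms between $C$ and a DG algebra $F$ is realized by a quasi-isomorphism $A\to F$.

\section{The Loop Product and Frobenius Models}

We regard $C$ as an $E_\infty$-algebra in the derived $\infty$-category of $k$. For any $E_\infty$-algebra $S$, the Hochschild complex with its circle action is the tensor $S\otimes S^1$ \cite{MSV}, and its homotopy orbits compute $HC(S)$ \cite{Hoy}. Collapsing the circle gives an invariant map $S\otimes S^1\to S$. Hence there are compatible natural maps
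$$\pi:HH(S)\la H(S),\qquad\pi:HC(S)\la H(S).$$

The evaluation maps $LM\to M$ assemble to an equivariant map
$$J:C\otimes S^1\la C^*(LM).$$
Cutting the circle into two arcs identifies $J$ with the Eilenberg-Moore map from $C\otimes^L_{C\otimes C}C$, so $J$ is an equivalence. This is the theorem of Jones \cite{Jones}; see also \cite{Ung}. We use it to identify $HH(A)=HH(C)=H^*(LM)$. For a suitable orientation of the circle, $B$ becomes the derivation $\sigma$ of $H^*(LM)$ dual to the Batalin-Vilkovisky operator $\D$. The map $\pi$ becomes restriction along the inclusion $c:M\to LM$ of constant loops. Put
$$\mu=\langle\pi(-),[M]\rangle.$$
This is a linear form on both $HH(A)^n$ and $HC(A)^n$. On $HH(A)^n$ it is $c_*[M]$, the unit of the loop homology.

Let $\LL$ be the local system of DG algebras $m\mapsto C_*(\Omega_mM)$ on $M$. We use the following description of the loop product \cite{Klein, CK, Malm}, which also fixes our signs: the Poincar\'e duality isomorphism
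\begin{equation}\label{PD}
\cap[M]:H^{-*}(M;\LL)\la H_{*+n}(M;\LL)=\HH_*(LM)
\end{equation}
carries the product formed from the cup and Pontrjagin products to the loop product.

\begin{proposition}[Model for the loop product]\label{product}
Over any field, the map $\Phi_\mu:HH^*(C;C)\to\HH_*(LM)$ is an isomorphism of algebras.
\end{proposition}

\begin{proof}
The map is bijective by Poincar\'e duality on $H^*(M)$. Work with $\infty$-local systems of complexes, and let $P=\delta_*k$, where $\delta:M\to M\times M$ is the diagonal. The stalks of $P$ are the cochains of the path spaces, so $\delta^*P=\LL^\vee$. Its global sections $\Gamma(P)$ form the diagonal $C$-bimodule $C$. Thus we have a homomorphism of graded algebras
$$\Gamma:\End(P)\la HH^*(C;C).$$

Let $\varepsilon:\delta^*P\to k$ be the counit. The stalks of $\LL$ have finite type, so adjunction gives a bijection
$$\End(P)\cong H^*(M;\LL),\qquad f\longmapsto\hat f=\varepsilon\circ\delta^*f.$$
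The comultiplication of the comonad $\delta^*\delta_*$ on $k$ is dual to concatenation of loops. So this bijection is multiplicative, up to the order of the factors. The order is immaterial, since the loop product is graded commutative.

The projection map $P\otimes P\to\delta_*\delta^*P$ is an equivalence, by the K\"unneth theorem on stalks. It turns $f\otimes1$ into $\delta_*\delta^*f$, and the multiplication $P\otimes P\to P$ into $\delta_*\varepsilon$. The map $J$ is the natural map
$$\Gamma(P)\otimes^L_{C\otimes C}\Gamma(P)\la\Gamma(P\otimes P)=\Gamma(M;\LL^\vee)=C^*(LM),$$
so it intertwines $\Gamma(f)\otimes1$ with $\Gamma(f\otimes1)$. It follows that $\Phi_\mu(\Gamma f)$ is the linear form $y\mapsto\langle\hat f(y),[M]\rangle$ on $H^*(M;\LL^\vee)$. This is $\hat f\cap[M]$. By (\ref{PD}), $\Phi_\mu\circ\Gamma$ is an isomorphism of algebras. Since $\Phi_\mu$ is bijective, so is $\Gamma$, and the result follows.
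\end{proof}

\begin{definition}[Frobenius model]
A Frobenius model of $M$ over $k$ is a DG Frobenius algebra $(F,\tau)$ with a quasi-isomorphism $A\to F$, such that
$$\Phi_\tau:HH^*(F;F)\la HH(F)^\vee\cong\HH_*(LM)$$
is an isomorphism of Batalin-Vilkovisky algebras.
\end{definition}

A Frobenius model gives the Gerstenhaber algebra, because the bracket is determined by $\D$ and the product. It also gives the gravity algebra. Indeed, the equivariant equivalence $J$ identifies the Gysin sequence of $LM$ with the Connes sequence of the dual Hochschild complex of $F$. On both sides the gravity operations are composites of two maps in that sequence with the iterated product \cite[\S8]{Chen}.

The obstruction to a model lives on the graded subspace
$$K=\ker\big(HH(A)\la H(A_\natural)\big),$$
on which every trace of $A$ vanishes.

\begin{theorem}[Criterion for a Frobenius model]\label{criterion}
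The manifold $M$ has a Frobenius model over $k$ if and only if $\mu(K^n)=0$. This condition depends only on the characteristic of $k$.
\end{theorem}

\begin{proof}
For a Frobenius model, $\Phi_\tau$ preserves units, so $\tau=\mu$ on $HH(A)^n$. The trace pulls back to $A$, and hence $\mu(K^n)=0$.

Conversely, suppose $\mu(K^n)=0$. Then $\mu$ factors through a linear form on $H^n(A_\natural)$, so it is induced by a trace $\tau$ on $A$. This is a duality trace, since $\mu$ restricts to $[M]$ on $H^n(A)$. Apply Lemma \ref{strict}. The map $\Phi_\tau=\Phi_\mu$ is multiplicative by Proposition \ref{product}, and it takes $\D_\tau$ to $\D$ by construction.

Finally, $A$, $K$ and $\mu$ are all compatible with extension of scalars.
\end{proof}

\section{Cyclic Homology and the Steenrod Operations}

We recall the small complex that computes the cyclic homology of a DG tensor algebra $T=(T(V),d)$ with generators of degree at least $2$; see \cite{CQ} and \cite[\S3.1]{Loday}. Let $\bar T$ be the augmentation ideal. Let $\Omega$ be the space $T\otimes\bar T$ of normalized Hochschild chains of length one, modulo Hochschild boundaries of chains of length two. As graded spaces, $\Omega\cong T\otimes V\cong\bar T$. Let $t$ be the cyclic permutation of a word of length $m$, with the Koszul sign, and put $N=1+t+\cdots+t^{m-1}$. The reduced cyclic homology of $T$ is the cohomology of the direct sum total complex
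\begin{equation}\label{CC}
CC(T):\qquad\bar T\xleftarrow{\ 1-t\ }\Omega\xleftarrow{\ N\ }\bar T\xleftarrow{\ 1-t\ }\Omega\xleftarrow{\ N\ }\cdots.
\end{equation}
The columns are numbered $0,1,2,\dots$, and the vertical differential is induced by $d$. An element of degree $q$ in column $i$ has total degree $q-i$. We write $D$ for the total differential.

The first two columns compute reduced Hochschild homology. On them, $B$ is the map $N$ from column $0$ to column $1$, and is zero on column $1$. The map (\ref{projection}) is the projection of column $0$ onto the cokernel of $1-t$. Everything is natural for maps of such DG algebras. In positive degrees the reduced and unreduced theories agree.

\begin{lemma}\label{column}
A class in $HH(A)$ of positive degree lies in $K$ if and only if it is represented by a cocycle in column $1$. In particular $\im B\subset K\subset\ker B$.
\end{lemma}

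\begin{proof}
A class lies in $K$ exactly when the component in column $0$ of a representative has the form $dr+(1-t)\omega$. Such a component is removed by subtracting a coboundary.
\end{proof}

For the rest of this section $k=\F_p$. We write $\beta$ for the Bockstein. For $p=2$ we put $P^s=Sq^{2s}$.

For homogeneous $w\in\bar T$, let $e_i\otimes w^p$ be the following element of column $i$: it is $w^p$ for $i$ even, and the class of $w^{p-1}\otimes w$ for $i$ odd. It is a horizontal cycle, and it is a cocycle if $dw=0$. For $i\ge1$ it maps to zero in $T_\natural$.

Let $S(x)$ be the free $E_\infty$-algebra on a class $x$, graded by weight. Its part of weight $j$ is $(x^{\otimes j})_{h\Sigma_j}$. For $1<j<p$ the cohomology of this part is spanned by $x^j$ when $|x|$ is even, and is zero when $|x|$ is odd. In weight $p$ the cohomology has the basis
\begin{equation}\label{basis}
P^sx\quad(2s\le|x|),\qquad\beta P^sx\quad(2s<|x|),
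\end{equation}
where $s$ is any integer. In the cohomology of a space these become the usual Steenrod operations, and those with $s<0$ vanish \cite{May}.

\begin{lemma}[Power classes]\label{power}
The composite $HC(T(x))\to HC(S(x))\to H(S(x))$, whose second map is $\pi$, sends $e_i\otimes x^p$ to a nonzero multiple of the element of $(\ref{basis})$ of degree $p|x|-i$, if there is one, and to zero otherwise.
\end{lemma}

\begin{proof}
The underlying map of complexes can be formed for an object $x$ of any presentably symmetric monoidal $\infty$-category. It suffices to identify it in the universal case, that of symmetric sequences of spaces. In arity $p$, the cyclic bar construction of the free associative algebra is $\Sigma_p\times_{C_p}S^1$. Its homotopy orbits under $S^1$ are $\Sigma_p/C_p$. The free $E_\infty$-algebra is a point in each arity, so the map is the unique map from $\Sigma_p/C_p$ to a point.

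Our map in weight $p$ is therefore the canonical one $(x^{\otimes p})_{hC_p}\to(x^{\otimes p})_{h\Sigma_p}$. It is onto in cohomology, because $C_p$ is a Sylow subgroup. By (\ref{CC}), the classes $e_i\otimes x^p$ form a basis for the cohomology of the source.
\end{proof}

We regard $H^*(M)$ as a subalgebra of $H^*(LM)$ through evaluation at the base point.

\begin{proposition}[The obstruction class]\label{obstruction}
For $x\in H^{2s+1}(M;\F_p)$ there is $\lambda\in\F_p$ such that
$$P^sx+\lambda\,x(\sigma x)^{p-1}\in K.$$
\end{proposition}

\begin{proof}
The algebra $S(x)\otimes S^1$ is the free $E_\infty$-algebra on $x$ and a class $\sigma x$ of degree $2s$. In weight $p$ its cohomology is spanned by $x(\sigma x)^{p-1}$ and the operations (\ref{basis}) on $x$ and on $\sigma x$. So it vanishes above degree $2ps+2$, and in degree $2ps+1$ it has the basis $P^sx$, $x(\sigma x)^{p-1}$.

It follows that $HC(S(x))$ also vanishes in weight $p$ above degree $2ps+2$. The class $e_{p-1}\otimes x^p$ has degree $2ps+1$. By Connes' exact sequence $HH^j\to HC^j\to HC^{j+2}$, its image in $HC(S(x))$ lifts to a class
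$$z=\lambda_0P^sx+\lambda_1x(\sigma x)^{p-1}\in HH(S(x)).$$
Since $\pi(\sigma x)=0$, Lemma \ref{power} gives $\lambda_0\ne0$.

Now map $S(x)$ to $C$. The image of $z$ in $HC(A)$ is $e_{p-1}\otimes x^p$, for a cocycle $x$ of $A$ representing the given class. This maps to zero in $H(A_\natural)$, so $z\in K$.
\end{proof}

\begin{corollary}\label{wu}
If $n=2ps+1$ and $P^s:H^{2s+1}(M;\F_p)\to H^n(M;\F_p)$ is nonzero, then $\mu(K^n)\ne0$.
\end{corollary}

\begin{proof}
The form $\mu$ takes the value $\langle P^sx,[M]\rangle$ on the class of Proposition \ref{obstruction}.
\end{proof}

\section{Existence of Frobenius Models}

In low dimensions the image of $K^n$ in cyclic homology is controlled by a short list of classes. To state it, note that two classes $a,b\in H^2(M)$ determine a map of associative algebras
\begin{equation}\label{poly}
k[a]\otimes k[b]\la S(a)\otimes S(b)\la C.
\end{equation}
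The first map preserves the weights in $a$ and in $b$, and the second is an $E_\infty$-map.

\begin{lemma}\label{span}
Let $k=\F_p$ with $p$ odd. If $n<p$, the image of $K^n$ in $HC(A)^n$ is zero. If $p\le n<2p$, it lies in the span of the classes $e_{2p-n}\otimes a^p$ with $a\in V^2$. If $2p\le n<3p$, it lies in the span of the following classes:
\begin{enumerate}
\item[$(1)$] $e_{3p-n}\otimes x^p$, for cocycles $x\in V^3$;
\item[$(2)$] $e_{4p-n}\otimes(ab)^p$, for $a,b\in V^2$;
\item[$(3)$] images under $(\ref{poly})$ of classes of weight $(p,p)$ in $HC(k[a]\otimes k[b])$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. The next theorem contains Theorem \ref{thm1}.

\begin{theorem}[Frobenius models in odd characteristic]\label{existence}
Let $k$ have odd characteristic $p$, and suppose that $n<3p$ and $n\ne2p+2$. Then $M$ has a Frobenius model over $k$ unless $n=2p+1$ and $P^1:H^3(M;\F_p)\to H^n(M;\F_p)$ is nonzero. In that case it has none.
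\end{theorem}

\begin{proof}
By Theorem \ref{criterion} we may take $k=\F_p$. The last assertion is Corollary \ref{wu}. For the first, we evaluate $\mu$ on the classes of Lemma \ref{span}. Since $M$ is oriented, every Bockstein in $H^n(M)$ is zero.

Let $p\le n<2p$. By Lemma \ref{power}, $\pi(e_i\otimes a^p)$ is a multiple of $a$, $\beta a$ or $a^p$. These have degrees $2$, $3$ and $2p$. Only the Bockstein can have degree $n$.

Let $2p\le n<3p$, so that $n\ge6$. The map $\pi$ sends a class of type (1) to a multiple of $x$, $\beta x$, $P^1x$ or $\beta P^1x$. Only $P^1x$ can have degree $n$, and then $n=2p+1$.

A class of type (2) goes to a multiple of $w$, $\beta w$, $P^1w$, $\beta P^1w$ or $P^2w$, where $w=ab$. The degrees are $4$, $5$, $2p+2$, $2p+3$ and $4p$. Again only a Bockstein can have degree $n$.

By naturality of $\pi$, a class of type (3) goes to the image of the part of $H(S(a)\otimes S(b))$ of weight $(p,p)$. This image is spanned by the products of one of $a,\beta a,a^p$ with one of $b,\beta b,b^p$. The only products that can have degree $n$ are
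$$\beta a\cdot\beta b=\beta(a\cdot\beta b),\qquad a^p\cdot\beta b=\beta(a^pb),\qquad\beta a\cdot b^p=\beta(ab^p),$$
and these are Bocksteins. Thus $\mu(K^n)=0$ outside the exceptional case, and Theorem \ref{criterion} applies.
\end{proof}

The condition on $\D$ in the next theorem is the loop space form of a dilation, in the sense of Seidel-Solomon \cite{SS}.

\begin{theorem}[Stable Frobenius models]\label{stable}
Let $k$ be any field. If the unit of $\HH_*(LM)$ lies in the image of $\D$, then $\mu(K^n)=0$, so $M$ has a Frobenius model. The hypothesis holds for $M\times S^3$, for every $M$.
\end{theorem}

\begin{proof}
If $\mu$ lies in the image of $\D=B^\vee$, then it vanishes on $\ker B$. This contains $K^n$ by Lemma \ref{column}.

Since $LS^3\cong S^3\times\Omega S^3$, evaluation gives an isomorphism $H_3(LS^3)\cong H_3(S^3)$. Let $y\in H_2(\Omega S^3)$ be the class of the adjoint $S^2\to\Omega S^3$ of the identity. Then $\D y$ evaluates to $\pm[S^3]$, so $\D y=\pm c_*[S^3]$. As $\D c_*[M]=0$, we obtain $\D(c_*[M]\times y)=\pm c_*[M\times S^3]$.
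\end{proof}

\begin{remark}
The loop homology of $M$ is the Batalin-Vilkovisky subalgebra $\HH_*(LM)\otimes1$ of $\HH_*(L(M\times S^3))$. So over any field it embeds, as a tensor factor, in the Hochschild cohomology of a DG Frobenius algebra.
\end{remark}

\section{The Batalin-Vilkovisky Algebra of a Sphere Bundle}

Let $k$ have characteristic $p>0$. Let $L$ be the hyperplane bundle on complex projective space, and put $h=c_1(L)$. For $s\ge1$, let $W_s$ be the fiberwise one-point compactification of $L^{\oplus s}\oplus\R$ over $\CP^{s(p-1)}$. It is a simply connected closed manifold of dimension $2ps+1$.

Let $x_s\in H^{2s+1}(W_s)$ be the pullback of the Thom class, which is Poincar\'e dual to the zero section. The total Steenrod power of $x_s$ is $(1+h^{p-1})^sx_s$. Hence
\begin{equation}\label{top}
P^sx_s=h^{s(p-1)}x_s\ne0.
\end{equation}
The Thom space of $L^{\oplus s}\oplus\R$ is a suspension, so its cochain algebra is quasi-isomorphic to its cohomology with the trivial product. Thus $x_s$ is realized by a map from the exterior algebra,
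\begin{equation}\label{exterior}
\Lambda(x_s)\la C^*(W_s),
\end{equation}
in the homotopy category of DG algebras.

\begin{theorem}[Optimality of the bound]\label{sharp}
Let $M=W_1$ if $p$ is odd, and $M=S^2$ if $p=2$. Then the unit of $\HH_*(LM)$ is not in the image of $\D$. However, for every DG algebra $F$ quasi-isomorphic to $C^*(M;k)$ and every duality trace $\tau$ on $F$, the unit of $HH^*(F;F)$ is in the image of $\D_\tau$.
\end{theorem}

\begin{proof}
We first find $z\in K^n$ with $\mu(z)\ne0$. For $p$ odd, use (\ref{top}) and Corollary \ref{wu}. For $p=2$, the minimal model has generators $a\in V^2$ and $a'\in V^3$ with $da'=a^2$. The element $a'$ in column $1$ is a cocycle, because $N(a^2)=0$. Its class $z$ lies in $K^2$. Applying $D$ to $a'$ in column $2$ shows that $z=e_2\otimes a^2$ in $HC(A)$. By Lemma \ref{power}, $\pi(z)=Sq^0a=a$.

In both cases Theorem \ref{stable} shows that the unit is not in the image of $\D$. Moreover $z\in\ker B$, and $z\notin\im B$ because $\mu B=0$.

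Next we check that $C$ is formal. The minimal model of $k[h]/(h^p)$ has, besides $h$, only generators of degree at least $2p-1$. So there is no obstruction to mapping it to $C^*(\CP^{p-1})$. This settles the case $p=2$, where we put $H=k[h]/(h^2)$. For $p$ odd, combine this map with (\ref{exterior}) and the $E_\infty$-map $C\otimes C\to C$. We obtain a map of associative algebras
$$H=k[h]/(h^p)\otimes\Lambda(x_1)\la C,$$
which is a quasi-isomorphism by the Leray-Hirsch theorem.

Grade $H$ by the weights in $h$ and $x_1$. The Euler derivation of either grading acts on $HH(H)$ as multiplication by the weight. By the Cartan homotopy formula \cite[\S4.1]{Loday}, this action is a graded commutator of $B$ with another operator. So $\ker B/\im B$ is concentrated where all weights are divisible by $p$.

The standard periodic resolutions give the following for $i,j\ge1$. The part of $HH(k[h]/(h^p))$ of weight $pi$ has one class in each of the degrees $i(2p-2)$ and $i(2p-2)+1$. The part of $HH(\Lambda(x_1))$ of weight $pj$ has one class in each of the degrees $2pj$ and $2pj+1$. In weight zero each is $k$, in degree $0$. By the K\"unneth formula, exactly one class of degree $n$ has all its weights divisible by $p$. It has $(i,j)=(0,1)$ if $p$ is odd, and $i=1$ if $p=2$.

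Therefore $\ker B/\im B$ is spanned by $z$ in degree $n$. By Lemma \ref{column}, in this degree
$$\ker B=\im B+kz\subset K.$$
Now let $\tau$ be a duality trace on $F$. Its degree must be $n$. Its pullback along a quasi-isomorphism $A\to F$ vanishes on $K^n$, and hence on $\ker B$. So $\tau$ lies in the image of $B^\vee$. Since $\Phi_\tau(1)=\tau$, this is the assertion.
\end{proof}

This proves Theorem \ref{thm2}. The proof, together with Theorem \ref{stable}, also shows that the cochain algebra does not determine string topology:

\begin{corollary}
For $p$ odd, $W_1$ and $\CP^{p-1}\times S^3$ have quasi-isomorphic cochain algebras over $\F_p$, but their loop homologies are not isomorphic as Batalin-Vilkovisky algebras.
\end{corollary}

Products of the $W_s$ give examples in other dimensions.

\begin{proposition}\label{dimensions}
If $n=2ps+j$ with $1\le j\le s$, then some simply connected closed $n$-manifold has no Frobenius model in characteristic $p$. Every $n>4p^2$ is of this form.
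\end{proposition}

\begin{proof}
Take $M=W_{s_1}\times\cdots\times W_{s_j}$ with $s_1+\cdots+s_j=s$. The maps (\ref{exterior}) give a map $E=\Lambda(x_{s_1})\otimes\cdots\otimes\Lambda(x_{s_j})\to C$. In weight $(p,\dots,p)$, the groups $HH(E)$ and hence $HC(E)$ vanish above degree $\sum(2ps_i+1)=n$.

Put $x=x_{s_1}\cdots x_{s_j}$. The class $e_{j(p-1)}\otimes x^p\in HC(E)$ has this weight and has degree $n$. By Connes' sequence it lifts to $HH(E)$, and the image of the lift lies in $K^n$. By Lemma \ref{power}, $\pi$ sends it to a nonzero multiple of $P^sx=\prod P^{s_i}x_{s_i}\ne0$. Now apply Theorem \ref{criterion}.

If $n>4p^2$, write $n=2ps+j$ with $1\le j\le2p$. Then $s\ge2p\ge j$.
\end{proof}

\section{Manifolds without a Frobenius Algebra}

Suppose that, in Proposition \ref{obstruction}, the term $x(\sigma x)^{p-1}$ vanishes while $P^sx$ generates $H^n(M)$. Then every trace kills the top class of $M$. We arrange this by surgery. Cohomology in this section has coefficients in $\F_p$, and $p$ is any prime.

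\begin{lemma}\label{surgery}
There is a simply connected closed oriented manifold $M$ of dimension $4p^2+1$, with classes $a\in H^{2p}(M)$ and $y\in H^{2p+1}(M)$, such that
$$y^2=0,\qquad a^py=0,\qquad a^pP^py\ne0.$$
\end{lemma}

\begin{proof}
Let $Y_1$ be the $p$-fold smash power of $\CP^\infty$. Its reduced cohomology is the ideal of $\F_p[h_1,\dots,h_p]$ generated by $a=h_1\cdots h_p$. Let $Y_2$ be the Thom space of $L^{\oplus p}\oplus\R$ over $\CP^\infty$, with Thom class $y$. Products of reduced classes of $Y_2$ vanish. Put $Y=Y_1\times Y_2\times BSO$.

Consider the two manifolds of dimension $4p^2+1$
$$N_1=(\CP^p)^p\times W_p,\qquad N_2=\CP^{p^2}\times(\CP^p)^{p-1}\times S^{2p+1}.$$
Map each to $Y_1$ by its first $p$ factors, and to $BSO$ by its stable normal bundle. Map each to $Y_2$ by its last factor, using the Thom collapse on $W_p$ and the bottom cell on $S^{2p+1}$. By (\ref{top}),
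\begin{equation}\label{numbers}
\langle a^pP^py,[N_1]\rangle\ne0,\qquad\langle a^pP^py,[N_2]\rangle=0.
\end{equation}

Put $r=2p(p-1)$. We claim that, for suitable orientations,
\begin{equation}\label{equal}
\langle a^pyg,[N_1]\rangle=\langle a^pyg,[N_2]\rangle\qquad\text{for all }g\in H^r(Y).
\end{equation}
It is enough to take $g$ to be a product of classes from the three factors of $Y$. If the factor from $Y_2$ has positive degree, then $yg=0$. If the factor from $Y_1$ has positive degree, then $a^pg$ is divisible by $h_p^{p+1}$, which is zero on both manifolds.

It remains to consider $g\in H^r(BSO)$. In each $N_i$ the class $a^py$ is Poincar\'e dual to a copy of $\CP^{p(p-1)}$. In $N_1$ this is the zero section of $W_p$, and in $N_2$ it is a linear subspace of $\CP^{p^2}$. In both cases its normal bundle is the sum of $L^{\oplus p}$ and a trivial bundle. So the stable normal bundles of $N_1$ and $N_2$ have isomorphic restrictions to $\CP^{p(p-1)}$. This proves (\ref{equal}).

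The space $Y$ is simply connected and has finite skeleta. By surgery below the middle dimension \cite[Corollary 1]{Kreck}, $N_1\sqcup-N_2$ is bordant over $Y$ to a closed oriented manifold $M$ for which $M\to Y$ is $2p^2$-connected. Then $M$ is simply connected, and $H^r(Y)\to H^r(M)$ is bijective because $r<2p^2$.

By (\ref{equal}) and bordism invariance, $a^py$ pairs trivially with $H^r(M)$. So $a^py=0$ by Poincar\'e duality. By (\ref{numbers}), $a^pP^py\ne0$. The relation $y^2=0$ already holds in $Y$.
\end{proof}

\begin{theorem}[Manifolds without a Frobenius algebra]\label{none}
Let $M$ be as in Lemma \ref{surgery}, and let $k$ have characteristic $p$. Then no DG algebra quasi-isomorphic to $C^*(M;k)$ has a duality trace.
\end{theorem}

\begin{proof}
Put $x=ay$, of degree $2s+1$ with $s=2p$. By the Cartan formula and instability, $P^sx=a^pP^py$, which generates $H^n(M)$. Since $\sigma$ is a derivation and $y^2=0$, in $H^*(LM)$ we have
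$$x(\sigma x)^{p-1}=ay\,(\sigma a\cdot y+a\,\sigma y)^{p-1}=a^py\,(\sigma y)^{p-1}=0.$$
By Proposition \ref{obstruction}, $P^sx\in K$. This remains true after extending scalars to $k$. So every trace on $A$ vanishes on $H^n(A)$. A duality trace on a quasi-isomorphic algebra would pull back to a trace on $A$ that is nonzero on $H^n(A)$, which is a contradiction.
\end{proof}

\section*{Appendix: Proof of Lemma \ref{span}}

\begin{proof}[Proof of Lemma \ref{span}]
We work in the complex $CC(A)$ of (\ref{CC}). Let the {\bf row} $(q,m)$ be the span, in all columns, of the words of degree $q$ and length $m$. With the horizontal differential, it is the standard complex for the homology of the cyclic group $C_m$ with coefficients in $(V^{\otimes m})^q$. The vertical differential raises $q$ by one and raises $m$ by at least one. Therefore the sum $G$ of the rows with
$$q>n,\qquad q-m\le n$$
is a subcomplex. It has finitely many nonzero rows, since $q\ge2m$. In total degrees $n$ and $n+1$ it involves only columns $i\ge1$.

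By Lemma \ref{column}, a class in $K^n$ is represented by a cocycle with $q=n+1$ and $m\ge1$. This cocycle lies in $G$. So it suffices to show that the classes in the statement span the image of $H^n(G)$.

\smallskip\noindent{\it The homology of the rows.}
Choose a homogeneous basis of $V$. The rotations of a basis word span a $C_m$-module induced from the stabilizer of the word. This module has no homology in positive degrees unless $p$ divides the order of the stabilizer, that is, unless the word is a power $w^p$. If $w$ has length $l$, then $w^p$ lies in $G$ exactly when $p|w|>n$ and $p(|w|-l)\le n$. So the rows of $G$ with homology in positive columns are as follows.
\begin{itemize}
\item If $n<p$, there are none.
\item If $p\le n<2p$, there is only the row $(2p,p)$, with $w\in V^2$.
\item If $2p\le n<3p$, there are the row $(3p,p)$, with $w\in V^3$, and the row $(4p,2p)$, with $w\in V^2\otimes V^2$.
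\end{itemize}

For $i\ge1$, the horizontal homology class of $e_i\otimes w^p$ is linear in $w$. Indeed, in the free algebra on $w$ and $w'$ the mixed terms of $(w+w')^p$ fill free $C_p$-orbits. In the rows $(2p,p)$ and $(3p,p)$ this identifies the homology in column $i$ with $V^2$ and $V^3$ respectively.

In the row $(4p,2p)$, let $a\ne b$ be basis elements of $V^2$. Then $t$ exchanges $(ab)^p$ and $(ba)^p$, and $N$ kills both. They contribute one class in each positive column, represented by both $e_i\otimes(ab)^p$ and $e_i\otimes(ba)^p$. The word $a^{2p}$ contributes one class, represented by $e_i\otimes(a^2)^p$ because $p$ is odd. Hence $w\mapsto e_i\otimes w^p$ identifies the homology of this row in column $i$ with
$$(V^2\otimes V^2)/[V^2,V^2].$$

\smallskip\noindent{\it Reduction.}
Let $y\in G$ have total degree $n$, and let $y_q$ be its component with the lowest $q$. If $Dy$ has no component with this $q$, then $y_q$ is a horizontal cycle. By subtracting a coboundary from $y$, we can replace $y_q$ by any horizontally homologous cycle. In particular, if $y_q$ is a horizontal boundary, we can raise the lowest $q$. We call this reduction.

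If $n<p$, reduction shows that $H^n(G)=0$. If $p\le n<2p$, it shows that $H^n(G)$ is spanned by the elements $e_{2p-n}\otimes a^p$, which are cocycles because $dV^2=0$. From now on $2p\le n<3p$, and we put $i=3p-n$.

\smallskip\noindent{\it The differential between the two remaining rows.}
Consider the DG algebra $T(x,w)$ with $|x|=3$ and $dx=w$. The part of $CC(T(x,w))$ of word length $p$ has rows $q=3p,\dots,4p$. Its columns are $p$-th tensor powers of an acyclic complex, so it is acyclic. The rows with $3p<q<4p$ are exact in positive columns, and the row $q=4p$ is spanned by the elements $e_j\otimes w^p$.

Working upward through the exact rows, we extend $e_i\otimes x^p$ to an element $c(x)$ of total degree $n$ with
\begin{equation}\label{zigzag}\tag{A.1}
Dc(x)=\kappa\,e_{i+p-1}\otimes w^p,\qquad\kappa\in\F_p.
\end{equation}
Here $\kappa\ne0$. Otherwise $c(x)$ would be a cocycle whose component in the bottom row is not a horizontal boundary, and this contradicts acyclicity.

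For any $x\in V^3$ we have $w=dx\in V^2\otimes V^2$, and we can map $c(x)$ to $CC(A)$. All its terms have $q\ge3p$ and $q-m=2p$, so the image lies in $G$.

\smallskip\noindent{\it Conclusion.}
Let $y\in G$ be a cocycle of degree $n$. By reduction, assume that $y$ has no components with $q<3p$, and that $y_{3p}=e_i\otimes x^p$ for some $x\in V^3$. By (\ref{zigzag}), $y-c(x)$ can be reduced to an element supported in $q\ge4p$. Comparing the components with $q=4p$ then shows that $e_{i+p-1}\otimes(dx)^p$ is a horizontal boundary. Hence $dx\in[V^2,V^2]$.

For distinct basis elements $a,b\in V^2$, the DG algebra $T(a,b,x_{ab})$ with $dx_{ab}=ab-ba$ is the minimal model of $k[a]\otimes k[b]$. Here $x_{ab}$ has weight $(1,1)$. The map (\ref{poly}) is represented by a DG map from this algebra to $A$. It fixes $a$ and $b$, since $A^2=H^2(A)$, and it sends $x_{ab}$ into $A^3=V^3$. Thus $x$ is the sum of a cocycle $x_0\in V^3$ and a linear combination of the images of the $x_{ab}$.

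In $CC(T(a,b,x_{ab}))$, the element $c(x_{ab})$ has weight $(p,p)$. Its differential $\kappa\,e_{i+p-1}\otimes(ab-ba)^p$ is the horizontal boundary of an element of the same weight in $CC(T(a,b))$, where $d=0$. Subtracting that element gives a cocycle of weight $(p,p)$ with lowest component $e_i\otimes x_{ab}^p$. Its image lies in $G$ and is of type (3).

Subtract from $y$ the corresponding combination of these cocycles, together with the cocycle $e_i\otimes x_0^p$ of type (1). The result reduces to a cocycle supported in $q\ge4p$. After we subtract cocycles of type (2), its component with $q=4p$ is a horizontal boundary. What remains reduces to zero.
\end{proof}

\end{document}
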